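\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathfrak W}
\newcommand{\del}{\partial}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Counting bordered curves via tropical curves]{Counting bordered curves on toric varieties via tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
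\begin{abstract}
Nishinou computed the number of holomorphic discs in a toric variety, with boundary on a torus fibre, by tropical curves with one stop. We extend this to any number of boundary components, for genus zero in every dimension and for every genus in dimension two. In dimension two the whole boundary may also lie on a single fibre. For every other genus and dimension we show that no such formula holds in general, because the number of holomorphic curves need not be a finite constant near the tropical limit.
\end{abstract}
\maketitle
\tableofcontents

\noindent
\textbf{Notation.}
$N$ is a lattice of rank $n\ge2$, $M$ is its dual, and $T=N\otimes\C^*$. We write $\zeta^u=u\otimes\zeta\in T$, and $P^m$ for the value of a character $m\in M$ at $P\in T$. On any algebraic torus, $\Log$ is the homomorphism induced by $-\log|\cdot|$. The fibres of $\Log:T\to N_\R$ are the Lagrangian fibres of the moment map.

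\section{Introduction}
Nishinou \cite[Theorem 9.2]{N} compared two numbers. The first counts holomorphic discs in a toric variety which have boundary on a torus fibre and meet given constraints. The second counts tropical trees with one stop. He proved that they agree near the central fibre of a toric degeneration. Positive genus and several boundary components were left for later work \cite[Remark 9.13]{N}.

In this paper we determine the genera $g$ and dimensions $n$ to which his theorem extends. We count curves of genus $g$ with $b\ge1$ boundary circles. Each circle lies on a torus fibre, has a given nonzero homology class there, and carries one constrained point. There are three results.
\begin{enumerate}
\item If $g=0$, or if $n=2$ and the constraints are points, the number of curves is a weighted number of tropical curves with $b$ stops, for every $b$ (Theorem \ref{main}). This holds for \emph{all} constraints whose logarithms are further than a fixed constant from finitely many polyhedral walls. No one-parameter degeneration or general choice of phases is needed. The same holds for any $g$ and $n$ when all the tropical curves involved are regular.
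\item For every $g\ge1$ and $n\ge3$ the statement fails on an open cone of constraints, already for $b=1$ (Theorem \ref{sharp}). In our examples the number is infinite when $g\ge2$. When $g=1$ it varies with the argument of the degeneration parameter.
\item If $n=2$, there is also a tropical formula, for all $g$ and $b$, when all the boundary circles lie on the same fibre (Theorem \ref{single}). Vertices of higher valence appear in it.
\end{enumerate}
All our numbers are unsigned counts of maps with smooth domain. We make no claim about signed or virtual counts.

For closed curves, the correspondence is due to Mikhalkin \cite{M} for $n=2$ and to Nishinou and Siebert \cite{NS} for $g=0$. For regular tropical curves of higher genus, see \cite{T,MR}. Cela and Koyama \cite{CK} recently proved an enumerative correspondence for closed curves of genus one in every dimension. So the failure in genus one in (2) is caused by the boundary.

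The work on curves with boundary closest to ours concerns discs. It includes Hong, Lin and Zhao \cite{HLZ} for toric Fano surfaces, and \cite{BCHL,VW} for log Calabi--Yau and almost toric surfaces. Shustin \cite{S} treats the related real rational curves for non-standard real structures.

Our proofs are analytic, and several ideas in them are borrowed. Doubling is used to tropicalize discs in \cite{HLZ}. Tropical limits are studied through harmonic functions in \cite{La}. The moments of Section 3 appear in \cite{M2}, and the dimension count there is a version of the one in \cite{M}. The linear problem of Section 6 is a multiplicative form, with a reflection added, of the jump problem of \cite{GKN}.

Sections 2 and 3 contain the tropical part. Section 4 defines the holomorphic curves and recalls how their domains degenerate. Section 5 produces a tropical curve from a sequence of holomorphic ones, and Section 6 goes in the other direction. The three results are proved in Subsections 7.1, 7.2 and 7.3.

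\section{Tropical curves with several stops}
Fix integers $g,e,l\ge0$ and $b\ge1$, and nonzero vectors
\[
\delta_1,\dots,\delta_e,\ v_1,\dots,v_b\in N,\qquad \sum\delta_k+\sum v_j=0 .
\]
For $m\in M$ put $B(m)=\sum|\langle m,\delta_k\rangle|+\sum|\langle m,v_j\rangle|$.

\begin{defn}
A \emph{type} $\tau$ is a finite connected graph $\Gamma$ with the following data. Each vertex has a genus $g_V\ge0$, and $b_1(\Gamma)+\sum g_V=g$. Each of $e$ \emph{ends}, $l$ \emph{marks} and $b$ \emph{boundary labels}, all numbered, is attached to a vertex. Each flag (half-edge) $\varphi$ has a \emph{slope} $u_\varphi\in N$, and the two flags of an edge have opposite slopes. The $k$-th end has slope $\delta_k$ and the $j$-th boundary label has slope $v_j$. At every vertex $V$ we require:
\begin{enumerate}
\item[(i)] the slopes of the flags, ends and boundary labels at $V$ add up to zero;
\item[(ii)] $2g_V-2+\val V>0$, where $\val V$ counts flags, ends and marks once and boundary labels twice.
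\end{enumerate}
We refer to (i) as \emph{balancing} and to (ii) as \emph{stability}. A vertex is \emph{trivalent} if $g_V=0$ and $\val V=3$. A \emph{stop} is a trivalent vertex with a boundary label. An edge at a stop is a \emph{stopping edge}.
\end{defn}

Let $\Gamma^{[0]}$ and $\Gamma^{[1]}$ be the sets of vertices and edges. We orient each edge $E$, from $V$ to $V'$ say, and write $u_E$ for its slope at $V$.

\begin{defn}
Let $D_\tau$ be the vector space of $(h,\ell)\in N_\R^{\Gamma^{[0]}}\times\R^{\Gamma^{[1]}}$ with $h(V')-h(V)=\ell_Eu_E$ for all $E$. A \emph{tropical curve} of type $\tau$ is an element of the cone $D_\tau^+\subset D_\tau$ where all lengths $\ell_E$ are positive. Its \emph{image} consists of the segments $[h(V),h(V')]$ and of a ray in the direction $\delta_k$ for each end.
\end{defn}

\begin{lem}\label{finite}
Only finitely many types have $D_\tau^+\ne\emptyset$.
\end{lem}
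\begin{proof}
Stability leaves finitely many graphs. Suppose $\langle m,u_E\rangle\neq0$, and take a general level of $\langle m,h\rangle$ which crosses $E$. Adding the balancing conditions at the vertices below this level gives $|\langle m,u_E\rangle|\le B(m)$.
\end{proof}

Balancing also gives a \emph{maximum principle}. Remove a set $S$ of vertices from a tropical curve. If a component of the complement has no end and no boundary label, its image lies in the convex hull of $h(S)$.

\subsection{Example}\label{annulus}
Take one trivalent vertex with an end and two stopping edges, with $v_1,v_2$ independent. Such a curve has its stops at $p_1,p_2$ for a suitable choice of lengths exactly when $p_1-p_2\in\R_{>0}v_1-\R_{>0}v_2$. In \cite[Remark 3.3]{N} these curves show that finiteness can fail with two stops. Prescribing the $v_j$ restores it.

\section{Constraints and weights}
Fix saturated sublattices $K_1,\dots,K_{l+b}\subset N$ with
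\begin{equation}\label{dim}
\sum_i\rank(N/K_i)=(n-3)(1-g)+e+l+2b .
\end{equation}
We call $(g,\delta,v,K)$ the \emph{discrete data}. We say that \emph{the constraints are points} if all $K_i$ are zero. For $n=2$ condition \eqref{dim} then reads $l=e+g-1$.

The space of tropical constraints is $\A=\prod(N/K_i)_\R$. Let $V_i$ be the vertex with the $i$-th mark, and $V_{l+j}$ the vertex with the $j$-th boundary label. Define
\begin{align*}
\Phi_\tau:N^{\Gamma^{[0]}}\times\Z^{\Gamma^{[1]}}&\longrightarrow N^{\Gamma^{[1]}}\times\prod N/K_i,\\
(h,\ell)&\longmapsto\big((h(V')-h(V)-\ell_Eu_E)_E,\ (h(V_i))_i\big).
\end{align*}
The second component gives a linear map $\ev:D_\tau\to\A$. A tropical curve \emph{matches} $a\in\A$ if $\ev(h,\ell)=a$. If all vertices are trivalent, there are $3g-3+e+l+2b$ edges, so $\Phi_\tau$ is square by \eqref{dim}.

\begin{defn}
A type, or a tropical curve of that type, is \emph{regular} if all vertices are trivalent and $\det\Phi_\tau\neq0$. Its \emph{weight} is $|\det\Phi_\tau|$.
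\end{defn}
For $g=0$ and $b=1$, eliminating the lengths and the marked vertices turns this into the weight of \cite[Subsection 9.1]{N}.

Let $\B\subset\A$ be a linear subspace. Except in Subsection \ref{onefibre} we take $\B=\A$. Put $C_\tau=\ev(D_\tau^+)\cap\B$. The \emph{wall set} $\W$ is the union over $\tau$ of the topological boundaries of the $C_\tau$ in $\B$. By Lemma \ref{finite} it is a finite union of closed polyhedral cones of positive codimension.

\begin{lem}\label{long}
Suppose that $\Phi_\tau$ is injective and that $C_\tau$ has interior in $\B$. Then the lengths of the tropical curve of type $\tau$ matching $a\in C_\tau$ are at least a positive constant times $\dist(a,\W)$. Also, two flags at a trivalent vertex have different slopes. In particular, a regular type has no nontrivial automorphism.
\end{lem}
\begin{proof}
Each $\ell_E$ is a linear function of $a\in\B$ which is positive on $C_\tau$. This gives the first claim.

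Suppose that two flags at a trivalent vertex $V$ have slope $u$. If $u=0$, varying a length gives an element of $\ker\Phi_\tau$. If $u\ne0$, the third object at $V$ is a flag or end of slope $-2u$, and sliding $h(V)$ along $u$ gives such an element. So an automorphism of a regular type which fixes a vertex fixes its flags and its neighbours. Every automorphism fixes the stops.
\end{proof}

For $n=2$, call a vertex \emph{flat} if all slopes at it are parallel. A trivalent vertex which is not flat has three nonzero slopes $u_1,u_2,u_3$, and we put $\mult V=|\det(u_1,u_2)|$.

\begin{prop}\label{generic}
Let $\B=\A$. Assume that $g=0$, or that $n=2$ and the constraints are points. If $C_\tau$ has interior, then $\tau$ is regular. In the second case its weight is the product of $\mult V$ over the vertices which are not flat.
\end{prop}
\begin{proof}
The map $\ev$ is surjective. If $g=0$, stability gives
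\[
\dim D_\tau=n+\sharp\Gamma^{[1]}\le n-3+e+l+2b=\dim\A,
\]
with equality only if all vertices are trivalent. Hence $\ev$ is bijective and $\tau$ is regular.

Let $n=2$. In this proof we regard the $j$-th boundary label as an end of slope $v_j$ together with a mark. There are then $e+b$ ends and $l'=e+b+g-1$ marks. Contract the edges of slope zero to get a graph $\Gamma'$. A \emph{branch} is a flag or an end of $\Gamma'$. A \emph{flow} is a real function on the branches which is opposite on the two flags of each edge and has sum zero at each vertex. Flows form a space of dimension $e+b-1+b_1(\Gamma')\le l'$.

An element of $D_\tau$ defines a flow $\mu(h,\ell)$, whose value on a branch of slope $u$ at $V$ is the \emph{moment} $\det(h(V),u)$. On $\ker\mu$, the vector $h(V)$ is zero if $V$ is not flat, and lies on a fixed line if $V$ is flat. Therefore
\begin{equation}\label{rank}
2l'=\rank\ev\le\rank\mu+\sharp\{\text{flat vertices of $\Gamma'$ with a mark}\}\le2l'.
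\end{equation}
So $b_1(\Gamma')=g$, every flow is in the image of $\mu$, and the marks lie at distinct flat vertices. Each vertex of $\Gamma'$ thus comes from a tree of vertices of genus zero.

Let $V$ be a vertex of $\Gamma'$ with $r$ branches. By the maximum principle, every component of $\Gamma'\setminus V$ has an end. Hence the restrictions of flows to these $r$ branches fill a space of dimension $r-1$. They are linear functions of $h(V)$. So $r\le3$, and $r\le2$ if $V$ is flat. Counting marks, $V$ has valence at most three. By stability it comes from a single trivalent vertex of $\Gamma$, and every flat vertex has a mark. It follows that $\dim\ker\mu\le l'$ and $\dim D_\tau\le2l'$. Thus $\ev$ is bijective and $\tau$ is regular.

To compute the weight, use the constraints to eliminate $h$ at the flat vertices. Then eliminate each $\ell_E$, replacing the two rows of $E$ by the row $\det(h(V')-h(V),u_E)$. These steps preserve $|\det|$. At each remaining vertex, the map from $h(V)$ to its three moments has index $\mult V$ in the lattice of triples with sum zero. The remaining factor is the determinant of the vertex and edge relations among the moments. Each moment occurs in one vertex relation and in at most one edge relation, with coefficient one. Such a matrix is totally unimodular, so this factor is $\pm1$.
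\end{proof}

\begin{rem}\label{marking}
Take a plane tropical curve with $e\ge1$, one stop and no marks, whose other vertices are trivalent and not flat. Choose $e+g-1$ edges or ends whose moments, together with that of the stop, are coordinates on the space of flows. Putting a mark on each gives a regular curve. Indeed, an element of $\ker\Phi_\tau$ has zero flow, and so is zero.
\end{rem}

\section{Bordered Riemann surfaces and their degenerations}
\begin{defn}\label{curve}
A \emph{bordered curve} consists of the following.
\begin{enumerate}
\item[(i)] A compact connected Riemann surface $\Sigma$ of genus $g$ with boundary circles $\del_1,\dots,\del_b$.
\item[(ii)] Distinct interior points $o_1,\dots,o_e,x_1,\dots,x_l$, and a point $y_j=x_{l+j}$ on each $\del_j$.
\item[(iii)] A continuous map $f:\Sigma\setminus\{o_k\}\to T$, holomorphic in the interior. In a coordinate $\zeta$ centred at $o_k$, the map $\zeta^{-\delta_k}f$ extends holomorphically with values in $T$. On $\del_j$, the map $\Log f$ is constant and $f$ has class $-v_j\in H_1(T)=N$.
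\end{enumerate}
A \emph{constraint} is a point $Z=(Z_i)$ of $\prod (N/K_i)\otimes\C^*$. Thus each $Z_i$ is a coset of a subtorus of $T$, and $\Log Z\in\A$. The curve \emph{matches} $Z$ if $f(x_i)\in Z_i$ for all $i$. We denote by $\mathcal N(Z)$ the number of isomorphism classes of bordered curves matching $Z$.
\end{defn}

Let $X$ be a toric variety whose fan contains the rays through the $\delta_k$. Then $f$ is a torically transverse map $\Sigma\to X$, with prescribed contact orders along the toric divisors and with boundary on torus fibres. If $K_{l+j}=0$, the point $Z_{l+j}$ determines the fibre containing $f(\del_j)$. An automorphism of the marked surface $\Sigma$ has finite order and fixes $y_1$, so it is trivial. The same holds if it may permute the $o_k$. Forgetting the numbering of the $o_k$ therefore divides $\mathcal N(Z)$ by the number of permutations preserving $(\delta_k)$.

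\subsection{Limits of domains}\label{limits}
The double of $\Sigma$, marked by the $o_k$, the $x_i$ and their mirror images, is a stable curve with an antiholomorphic involution. We use Deligne--Mumford compactness in the following form \cite{ACG,Li}.

Any sequence $\Sigma_\nu$ has a subsequence whose doubles converge, together with their involutions, to a stable curve. Away from the nodes the convergence is smooth, in local holomorphic coordinates. Each node corresponds to an annulus $\{|q_\nu|\le|\zeta|\le1\}$ with $q_\nu\to0$. The functions $\zeta$ and $q_\nu/\zeta$ converge to coordinates on the two branches.

No boundary circle shrinks to a node, since each has a marked point. So the annulus of a real node meets $\Sigma_\nu$ in a strip with two sides on $\del\Sigma_\nu$. The other nodes come in conjugate pairs. One annulus of each pair lies in the interior of $\Sigma_\nu$, and we call it a \emph{neck}.

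\subsection{Models for degenerating domains}\label{plumb}
Let $\tau$ be a type in which all $g_V$ are zero and all boundary labels lie at stops. For a stop, let $\Sigma_V$ be the disc $\{|z|\le1\}$, with its flag or end at $z=0$ and with $y_j=1$. For any other vertex, let $\Sigma_V$ be a sphere with one special point for each flag, end and mark. Let $s$ denote the moduli of these pointed spheres. We let $s$ vary in a relatively compact open subset $S_0$ of their moduli space. For a regular type, $S_0$ is a point.

For each flag choose a M\"obius coordinate $\zeta_\varphi$ vanishing at its point and holomorphic in $s$. On a disc take $\zeta_\varphi=4z$. Scale the others so that the discs $\{|\zeta_\varphi|\le2\}$ are disjoint and contain no other special point. Given small $q=(q_E)\in(\C^*)^{\Gamma^{[1]}}$, let $\Sigma_V^\circ$ be $\Sigma_V$ minus the discs $\{|\zeta_\varphi|\le|q_E|\}$. For the two flags of each edge, glue the annuli $\{|q_E|<|\zeta|<1\}$ by $\zeta_\varphi\zeta_{\varphi'}=q_E$. Call the result $\Sigma_\tau(s,q)$.

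The doubles of these surfaces are the real members of a plumbing family. Plumbing gives a Kuranishi family, and isomorphisms between nearby fibres of such families come from isomorphisms of the central fibres (\cite[Chapter XI]{ACG}, \cite{HK}). We use the following two consequences.
\begin{enumerate}
\item[(P1)] If $\Sigma_\nu$ converges to the nodal surface $\Sigma_\tau(s,0)$, then $\Sigma_\nu\simeq\Sigma_\tau(s_\nu,q_\nu)$ for large $\nu$, compatibly with the necks, and $(s_\nu,q_\nu)\to(s,0)$.
\item[(P2)] For small $q,q'$, an isomorphism $\Sigma_\tau(s,q)\to\Sigma_{\tau'}(s',q')$ preserves the necks up to isotopy, and so induces an isomorphism of graphs. If $\tau=\tau'$ and the induced map is the identity, then $(s,q)=(s',q')$.
\end{enumerate}

\section{Compactness for bordered curves}
By reflection, $d\log f$ extends to a meromorphic form on the double of $\Sigma$. It obeys a bound which does not depend on the position of the torus fibres.

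\begin{lem}\label{bloch}
Let $\{|\zeta|<1\}$ be a coordinate disc in the double which contains no $o_k$. Assume that it lies in $\Sigma$, or that it is symmetric and meets $\Sigma$ in its upper half. Then $|d\log f/d\zeta|$ is bounded on $\{|\zeta|\le\frac12\}$ in terms of the discrete data.
\end{lem}
\begin{proof}
Fix $m\in M$. The function $U=\log|f^m|$ is harmonic and is constant on each $\del_j$. For almost every $c$, Stokes' theorem on $\{U<c\}$ gives
\[
\int_{U=c}|{*dU}|\le2\pi B(m),
\]
because the rest of the boundary of this region consists of some of the $o_k$ and some of the $\del_j$. On the disc, $F=\log f^m$ is holomorphic, after reflection if necessary. The image under $F$ of almost every level set of $\operatorname{Re}F$ thus has length at most $4\pi B(m)$.

If $|\zeta|\le\frac12$, Bloch's theorem shows that the image of $F$ contains a disc whose radius is an absolute constant times $|F'(\zeta)|$. The vertical chords of this disc have length at most $4\pi B(m)$. This bounds $|F'(\zeta)|$.
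\end{proof}

\begin{prop}\label{compact}
Let $(\Sigma_\nu,f_\nu)$ match $Z_\nu$. Assume that $a_\nu=\Log Z_\nu\in\B$ and $\dist(a_\nu,\W)\to\infty$. After passing to a subsequence, the necks of $\Sigma_\nu$ and the classes of $f_\nu$ along them define a fixed type $\tau$, and $a_\nu$ lies in the interior of $C_\tau$. If $\langle m,u_E\rangle=0$, the oscillation of $\log f_\nu^m$ on the middle circle of the neck $E$ tends to zero.
\end{prop}
\begin{proof}
Take a subsequence as in Subsection \ref{limits}, and cut $\Sigma_\nu$ along the middle circles of the necks. The pieces are the vertices of $\Gamma$, and the necks are its edges. By Lemma \ref{bloch}, $d\log f_\nu$ is uniformly bounded on compact sets which avoid the nodes and the $o_k$.

On a neck write $d\log f_\nu=\sum_ja_j\zeta^j\,d\zeta/\zeta$. The series is bounded on both boundary circles. Hence $a_j=O(1)$ and $a_{-j}=O(|q|^j)$, uniformly for $j\ge0$. The coefficient $a_0\in N$ is the class of $f_\nu$ along the neck. We may assume that it is independent of $\nu$, and we take it as the slope $u$ of the flag on the side $|\zeta|=1$. Integration gives
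\begin{equation}\label{neck}
f_\nu=c_\nu\,\zeta^u\exp O(|\zeta|+|q/\zeta|)\qquad\text{for }2|q|\le|\zeta|\le\tfrac12 .
\end{equation}
This proves the last claim.

Balancing holds because the boundary of a punctured piece is null-homologous. A piece which does not meet $\del\Sigma_\nu$ is a component of a stable curve, so it is stable. The only other piece which could be unstable is a disc bounded by $\del_j$ with nothing in it. This is excluded since $v_j\neq0$. So we have a type $\tau$.

The oscillation of $\Log f_\nu$ is bounded on compact subsets of each punctured component of the limit. A piece may contain several components, joined by real nodes. Two components which share a real node meet a common boundary circle of $\Sigma_\nu$, and $\Log f_\nu$ is constant on that circle. So there is $h_\nu(V)\in N_\R$ with $\Log f_\nu=h_\nu(V)+O(1)$ on all these compact subsets of the piece $V$.

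Put $\ell_{\nu,E}=-\log|q_{\nu,E}|$, which tends to infinity. By \eqref{neck} and the constraints,
\[
\Phi_\tau(h_\nu,\ell_\nu)=(0,a_\nu)+O(1).
\]
Thus $(h_\nu,\ell_\nu)$ satisfies the linear equations of $D_\tau\cap\ev^{-1}(\B)$ up to a bounded error. It is therefore at bounded distance from an exact solution, whose lengths are positive for large $\nu$. So $a_\nu$ is at bounded distance from $C_\tau$. Its distance from the boundary of $C_\tau$ tends to infinity, so it lies in the interior.
\end{proof}

\section{Deformation theory}
Let $\tau$ and $S_0$ be as in Subsection \ref{plumb}. A bordered curve with domain $\Sigma_\tau(s,q)$ is \emph{of type $\tau$} if its classes along the necks are the slopes of $\tau$. We reduce the construction of such curves to finitely many equations.

Choose a model map $f_V$ on each $\Sigma_V$. On a sphere it is a rational map to $T$ whose orders at the special points are the slopes, chosen holomorphically in $s$. On the disc of the $j$-th stop it is $z^{-v_j}$. At each flag write
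\[
f_V=\gamma_\varphi\,\zeta_\varphi^{u_\varphi}\exp k_\varphi(\zeta_\varphi),\qquad \gamma_\varphi\in T,\quad k_\varphi(0)=0,
\]
with $k_\varphi$ holomorphic for $|\zeta_\varphi|\le2$. For $c\in T^{\Gamma^{[0]}}$ put
\[
\Psi(c,s,q)=\Big(\big(c_{V'}\gamma_{\varphi'}\,(c_V\gamma_\varphi)^{-1}q_E^{-u_E}\big)_E,\ \big(c_{V_i}f_{V_i}(x_i)\big)_i\Big).
\]
Here $\varphi,\varphi'$ are the flags of $E$ at $V,V'$, and the $i$-th entry is taken in $(N/K_i)\otimes\C^*$. So $\Psi$ is the homomorphism $\Phi_\tau\otimes\C^*$ multiplied by a function of $s$.

\begin{prop}\label{equations}
There is a real analytic map $R(s,q)$, defined near $\overline{S_0}\times\{0\}$ and with $R(s,0)=0$, which has the following property. For small $q$, the curves of type $\tau$ on $\Sigma_\tau(s,q)$ matching $Z$ correspond bijectively to the solutions $c$ of
\begin{equation}\label{system}
\Psi(c,s,q)\exp R(s,q)=(1,Z).
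\end{equation}
On $\Sigma_V^\circ$ such a curve equals $c_Vf_V\exp F_V$, with $F_V$ uniformly bounded.
\end{prop}
\begin{proof}
If $f$ is of type $\tau$, then $f/f_V$ is holomorphic and null-homotopic on $\Sigma_V^\circ$. Take the Laurent decomposition of its logarithm. On a sphere this gives a unique expression
\[
f=c_Vf_V\exp F_V,\qquad F_V=\sum_{\varphi\text{ at }V}p_\varphi(1/\zeta_\varphi),
\]
where $p_\varphi(w)\in N_\C$ is holomorphic for $|w|<1/|q_E|$ and $p_\varphi(0)=0$. On a disc the boundary condition is equivalent to the same expression with
\[
F_V=p_\varphi(1/\zeta_\varphi)-\bar p_\varphi(\zeta_\varphi/16),\qquad \bar p(w)=\overline{p(\bar w)}.
\]

Regard $p=(p_\varphi)$ as an element of the Banach space of tuples of bounded holomorphic functions on $\{|w|<1\}$ vanishing at $0$. Put $(\mathcal Lp)_\varphi=F_V-p_\varphi(1/\zeta_\varphi)$. This is holomorphic for $|\zeta_\varphi|\le2$, where it involves only the values of $p$ on $\{|w|\le\frac12\}$. So $\mathcal L$ is a bounded real linear operator, analytic in $s$.

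Compare the two expressions for $f$ on the neck $\zeta_\varphi\zeta_{\varphi'}=q_E$. The nonconstant Laurent terms in the exponents agree if and only if
\begin{equation}\label{linear}
p=A_q(k+\mathcal Lp),\qquad\text{where }(A_q\psi)_\varphi(w)=\psi_{\varphi'}(q_Ew)-\psi_{\varphi'}(0).
\end{equation}
The operator $A_q$ is holomorphic in $q$ and has norm $O(|q|)$. For small $q$ there is a unique solution
\begin{equation}\label{solution}
p=(1-A_q\mathcal L)^{-1}A_qk .
\end{equation}
It is real analytic in $(s,q)$ and vanishes at $q=0$. By \eqref{linear}, $p_\varphi$ extends with a uniform bound to $|w|\le1/|q_E|$.

What remains is the equality of the constant terms on the necks, together with the constraints. These form \eqref{system}, with $R_E=(\mathcal Lp)_{\varphi'}(0)-(\mathcal Lp)_\varphi(0)$ and $R_i=F_{V_i}(x_i)$.
\end{proof}

\begin{lem}\label{count}
Let $\Phi_\tau$ be injective and let $r_0>0$. For every sufficiently small $\ep>0$ there is $C_0$ such that the following holds. Suppose that:
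\begin{enumerate}
\item[(i)] a tropical curve $(h,\ell)$ of type $\tau$ matches $\Log Z$ and has all $\ell_E\ge C_0$;
\item[(ii)] for $|Y|<2r_0$, the solutions $X=(c,s,q)$ of $\Psi(X)=(1,Z)\exp(-Y)$ with $s\in S_0$ are $d$ distinct points $X_1(Y),\dots,X_d(Y)$, holomorphic in $Y$.
\end{enumerate}
Then \eqref{system} has exactly $d$ solutions with $s\in S_0$ and $|q|<\ep$. They satisfy $\Log(c,q)=(h,\ell)+O(1)$.
\end{lem}
\begin{proof}
Take $\ep$ so small that $|R|\le r_0$ for $|q|<\ep$. Apply $\Log$ to the equation in (ii). Since $\Phi_\tau$ is injective, each $X_i(Y)$ satisfies $\Log(c,q)=(h,\ell)+O(1)$. In particular $q=O(e^{-C_0})$.

By the Cauchy estimates and $R(s,0)=0$, the map $Y\mapsto R(X_i(Y))$ has $C^1$-norm $O(e^{-C_0})$ on $\{|Y|\le r_0\}$. For large $C_0$ it is a contraction of this ball. Now $X$ solves \eqref{system} if and only if $X=X_i(Y)$ for some $i$, with $Y=R(X)$. So each $i$ gives exactly one solution. These are distinct, because $X$ determines $Y$ and then $i$.
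\end{proof}

\section{Counting bordered curves}
\subsection{Main theorem}
\begin{thm}\label{main}
There is a constant $C$, depending only on the discrete data, such that the following holds for every constraint $Z$ with $\dist(\Log Z,\W)>C$.
\begin{enumerate}
\item[(i)] Each regular tropical curve matching $\Log Z$, of type $\tau$, gives $|\det\Phi_\tau|$ bordered curves matching $Z$. Their images under $\Log$ are within Hausdorff distance $C$ of its image. All these bordered curves are distinct.
\item[(ii)] If all tropical curves matching $\Log Z$ are regular, there are no other bordered curves matching $Z$. Thus
\[
\mathcal N(Z)=\sum_{\tau:\ \Log Z\in C_\tau}|\det\Phi_\tau| .
\]
\end{enumerate}
The hypothesis of {\rm(ii)} always holds if $g=0$. It also always holds if $n=2$ and the constraints are points, and the weights are then $\prod\mult V$.
\end{thm}
\begin{proof}
For a regular type, $\Psi$ is a translate of an isogeny of degree $|\det\Phi_\tau|$. So condition (ii) of Lemma \ref{count} holds with $d=|\det\Phi_\tau|$. Condition (i) holds for large $C$ by Lemma \ref{long}. We obtain exactly $d$ curves of type $\tau$ with $|q|<\ep$. The bound on the Hausdorff distance follows from $\Log(c,q)=(h,\ell)+O(1)$ and the last sentence of Proposition \ref{equations}.

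By (P2), an isomorphism between two of these curves induces an isomorphism of their types. By Lemma \ref{long} it is the identity, so the curves have the same $q$. Their domain has no automorphisms, so they have the same $c$. This proves (i).

Suppose that (ii) fails for every $C$. Then there are $Z_\nu$ satisfying its hypothesis, with $\dist(\Log Z_\nu,\W)\to\infty$, and curves $f_\nu$ matching $Z_\nu$ which were not constructed above. Proposition \ref{compact} gives a type $\tau$ with $\Log Z_\nu\in C_\tau$. By hypothesis $\tau$ is regular.

The piece of $\Sigma_\nu$ at a stop doubles to a sphere with three special points, which cannot degenerate. So there are no real nodes, and $\Sigma_\nu$ converges to $\Sigma_\tau(0)$. By (P1), $f_\nu$ is a curve of type $\tau$ with $q_\nu\to0$. It is therefore one of the curves constructed above, a contradiction.

The last statement is Proposition \ref{generic}.
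\end{proof}

Let $a\in\A$ be integral and let $P$ be a constraint. In the toric degenerations of \cite{NS,N}, the constraint in the fibre over $t\neq0$ is $t^aP$. Rational $a$ become integral after a base change. Since $\Log(t^aP)=-a\log|t|+\Log P$ and $\W$ is a closed cone, we obtain the following.

\begin{cor}\label{family}
Assume that $g=0$, or that $n=2$ and the constraints are points. Let $a\notin\W$ be integral. For every $P$ and all sufficiently small $t\ne0$, the number $\mathcal N(t^aP)$ is the weighted number of tropical curves matching $a$.\qed
\end{cor}

For $g=0$ and $b=1$ this is the count of \cite[Theorem 9.2]{N}. For $n=2$, the tropical curve of Subsection \ref{annulus} gives $|\det(v_1,v_2)|$ annuli.

\subsection{Examples in the remaining cases}
\begin{thm}\label{sharp}
Let $g\ge1$ and $n\ge3$. There are discrete data, with $b=1$, $K_{l+1}=0$ and the $\delta_k$ spanning $N_\R$, and a nonempty open cone $\mathcal U\subset\A$, such that the following holds for integral $a\in\mathcal U$ and general $P$.
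\begin{enumerate}
\item[(i)] If $g\ge2$, then $\mathcal N(t^aP)=\infty$ for all small $t\ne0$.
\item[(ii)] If $g=1$, then $\mathcal N(t^aP)$ is not constant on any small circle $|t|=\mathrm{const}$.
\end{enumerate}
\end{thm}
So no choice of tropical curves and weights extends Corollary \ref{family} to these $g$ and $n$. In both examples $N=\Z^n$, with basis $\mathbf e_i$. We write $f=(f_1,\dots,f_n)$ and control $(f_1,f_2)$ by Theorem \ref{main}.

\subsubsection{Genus at least two.}
We draw a plane tropical curve. Leave a stop with slope $(2,0)$ and split into two strands of slopes $(1,\pm1)$. Join the strands by $g$ successive edges of slope $(0,1)$, after which they have slopes $(1,\pm(g+1))$. Then attach any number of ends of slope $(0,1)$ to the upper strand, one at a time. The result has genus $g$, and its number $e_0$ of ends is as large as we wish. By Remark \ref{marking} it becomes regular when $l_0=e_0+g-1$ suitable marks are added.

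For each $i\ge3$, add two ends $\mathbf e_i$ and subtract $2\mathbf e_i$ from $v_1$. Keep only $l=l_0-(n-2)(g-2)$ of the marks, taking $e_0$ so large that $l\ge0$. At these marks prescribe $(f_1,f_2)$, and at $y_1$ prescribe $f$. Then \eqref{dim} holds. Let $\mathcal U$ consist of those $a$ whose plane part can be completed, by adding $l_0-l$ points, to a constraint off the walls which is matched by a curve of our plane type.

For small $t$, Theorem \ref{main} gives a plane curve $(f_1,f_2)$ matching the plane part of $t^aP$. The function $\pi=f_1/f_1(y_1)$ has two zeros, no pole, and modulus one on $\del\Sigma$. So it is a double cover of the unit disc. For $i\ge3$ let $f_i$ be $A_i\circ\pi$ times the prescribed value at $y_1$, where $A_i$ is an automorphism of the disc fixing $1$. The points $A_i^{-1}(0)$ need only be distinct and avoid a finite set. This gives infinitely many curves and proves (i).\qed

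\subsubsection{Genus one.}
We first record a form of Abel's theorem. Call a meromorphic function on $\Sigma$ \emph{unimodular} if it has modulus one on $\del\Sigma$. Let $G$ be the Green function of $\Sigma$.

\begin{lem}\label{abel}
Let $\Sigma$ have genus one and one boundary circle. There is a bijection $H$ from its interior to $(\R/\Z)^2\setminus\{0\}$ such that $\sum n_i\alpha_i$ is the divisor of a unimodular function if and only if $\sum n_iH(\alpha_i)=0$.
\end{lem}
\begin{proof}
Let $H(\alpha)$ be the periods of $\frac1{2\pi}{*dG}(\cdot,\alpha)$ along a basis of $H_1(\Sigma)$, modulo $\Z$. The criterion follows, since the function must have modulus $\exp(-\sum n_iG(\cdot,\alpha_i))$.

The period along a cycle is harmonic in $\alpha$, vanishes on $\del\Sigma$, and jumps by one across the cycle. So $H$ induces a map $\Sigma/\del\Sigma\to(\R/\Z)^2$ of degree $\pm1$. For a nonzero linear form $\lambda$, the differential $\del(\lambda H)$ extends holomorphically to the double, which has genus two. It therefore has two zeros. Both lie on $\del\Sigma$, because the normal derivative of $\lambda H$ has mean zero there.

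Hence $H$ is a local diffeomorphism of the interior, and by the degree each nonzero value is taken exactly once. Points near $\del\Sigma$ have values near $0$, so an interior zero of $H$ would contradict this uniqueness.
\end{proof}

\emph{Step 1: the data.} In the plane take $\delta_1=(1,1)$, $\delta_2=(-2,1)$, $v_1=(1,-2)$ and $l=2$. A regular curve has three vertices which are not flat, and they form a triangle. After the stopping edge is prolonged, it is the corner locus of a tropical polynomial with exponents $(0,0),(1,0),(0,1),(-1,-1)$. Its weight is one. Three general points lie on only one such corner locus, by the tropical Cramer rule \cite[Section 5]{RST}.

Let $\tau$ be the type with the first mark on the end $\delta_1$ and the second on an edge of the triangle. It is regular by Remark \ref{marking}. Let $E_0$ be the stopping edge, and $E_1$ the edge from the triangle to the first mark.

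Let $n=3$ until Step 5. Take the ends $(\delta_1,-1),(\delta_2,0),\mathbf e_3,\mathbf e_3$ and the boundary slope $(v_1,-1)$. Prescribe $f$ at $x_1$ and $y_1$, and prescribe $(f_1,f_2)$ at $x_2$. Then \eqref{dim} holds. After dividing by its value at $y_1$, the function $f_3$ is unimodular, has divisor $\alpha+\alpha'-o_1$, and satisfies
\[
f_3(y_1)=1,\qquad f_3(x_1)=\kappa=\kappa_0t^k .
\]
Here $k$ is a linear function of $a$, and $\kappa_0$ depends on $P$. Let $\mathcal U$ consist of those $a$ whose plane part is a general point of $C_\tau$ and for which
\begin{equation}\label{cone}
k>0,\qquad \ell_{E_1}>K\Big(k+\sum_{E\neq E_1}\ell_E\Big).
\end{equation}
The constant $K\ge1$ is fixed in Step 2. Below, $o(1)$ refers to $t\to0$.

For small $t$ there is exactly one plane curve, with domain $\Sigma=\Sigma_\tau(q)$. By the proof of Lemma \ref{count}, $q$ is continuous in $t$ and $q_E=\mathrm{const}\cdot t^{\ell_E}(1+o(1))$. Write $q_0=q_{E_0}$.

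Choose the flag coordinate at the first mark to have its pole at $o_1$. Let $V$ be the other endpoint of $E_1$, and $\zeta$ the flag coordinate there. Plumbing along $E_1$ then gives back the sphere $\Sigma_V$, with $o_1$ at $\zeta=0$ and $x_1$ at $\zeta=\xi=\mathrm{const}\cdot q_{E_1}$. We no longer regard $E_1$ as a neck.

\emph{Step 2: one zero is close to $o_1$.} Put $\Lambda=-\sum_{E\ne E_1}\log|q_E|$, and let $G_0$ be the minimum of $G(x_1,\cdot)$ on $\{|\zeta|=1\}$. The function $\min(G,G_0)$ has Dirichlet energy $2\pi G_0$. It equals $G_0$ on this circle and $0$ on $\del\Sigma$. These are joined, through the necks, by a strip of fixed width and length $O(\Lambda)$. So the energy is at least $G_0^2/O(\Lambda)$, and $G_0=O(\Lambda)$.

By Harnack's inequality and the maximum principle, $G(x_1,\cdot)$ is $O(\Lambda)$ outside $\{|\zeta|<1\}$, and is at most $-\log|\zeta-\xi|+O(\Lambda)$ inside. On the other hand,
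\[
G(x_1,\alpha)+G(x_1,\alpha')=G(x_1,o_1)-\log|\kappa|\ge-\log|\xi|.
\]
So one of the zeros, say $\alpha'$, has $\zeta$-coordinate of size at most $|\xi|^{1/2}e^{O(\Lambda)}$. We identify $\alpha'$ with this coordinate. For large $K$, condition \eqref{cone} gives
\[
\alpha'=o(q_0),\qquad \xi/q_0=o(\kappa).
\]

\emph{Step 3: the equation.} By Lemma \ref{abel}, $\alpha'$ determines $\alpha$. We find $\alpha$ near the boundary of the disc of the stop, in the form $\alpha=e^{-\rho+i\theta}$. Put $\eta=\rho e^{-i\theta}$. Apply the proof of Proposition \ref{equations} to the scalar model functions
\[
\frac{z-\alpha}{1-\bar\alpha z}\ \text{ on the disc},\qquad 1-\frac{\alpha'}{\zeta}\ \text{ on }\Sigma_V,\qquad 1\ \text{ elsewhere}.
\]
The edge equations can be solved for the constants $c$ if their logarithms add up to zero around the cycle.

We compute this sum. On the disc, $k_\varphi=-2\sum_{j\ge1}\sinh(j\rho)e^{-ij\theta}z^j/j$. By \eqref{solution}, the leading term of $p$ at the opposite flag is $-q_0\eta w/2$. The zero $\alpha'$ changes $p$ only by $O(|q||\alpha'|)$, but it contributes $\log(1-\alpha'/\zeta)$ at the two cycle flags of $V$. The reciprocal of a M\"obius coordinate takes different values at the two cycle flags of a sphere. So the condition is
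\begin{equation}\label{cycle}
\lambda_1\alpha'-\lambda_0q_0\eta+\ep_1=0,
\end{equation}
with nonzero constants $\lambda_0,\lambda_1$. As a function of $(\alpha',q_0\eta)$, the error $\ep_1$ vanishes at the origin and has Lipschitz constant $o(1)$, as long as $\alpha',\eta=o(1)$. Hence \eqref{cycle} has a solution $\eta=O(\alpha'/q_0)$, by the contraction principle.

Write $\alpha'=\xi(1-\sigma)$. Following the constants $c$ from the disc to $\Sigma_V$, the condition $f_3(x_1)/f_3(y_1)=\kappa$ becomes
\begin{equation}\label{last}
\sigma\,\beta(\alpha)\,e^{\ep_2}=\kappa,\qquad \beta(\alpha)=-\alpha\,\frac{1-\bar\alpha}{1-\alpha}.
\end{equation}
Here $\ep_2$ is a uniformly Lipschitz function of $(\alpha',q_0\eta)$ vanishing at the origin. Since $|\beta|=|\alpha|$, every solution has $|\sigma|=|\kappa|(1+o(1))$. For $|\sigma|\le\frac12$, equation \eqref{cycle} gives
\[
\eta=\eta_0(1-\sigma+\ep_3(\sigma)),\qquad \eta_0=\frac{\lambda_1\xi}{\lambda_0q_0}(1+o(1))=o(\kappa),
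\]
where $\ep_3(0)=0$ and $\ep_3$ has Lipschitz constant $o(1)$. The number $\eta_0$ is continuous in $t$, and $\ell_{E_1}>\ell_{E_0}$. So $\eta_0$ takes both negative and positive real values on every small circle $|t|=\mathrm{const}$.

\emph{Step 4: two values of the count.} Suppose $\eta_0<0$. Then $\alpha$ stays away from $1$. There $\beta$ is smooth and equals $1$ on the unit circle, so it is a Lipschitz function of $\eta$. Thus $\sigma\mapsto\kappa\beta^{-1}e^{-\ep_2}$ is a contraction of $\{|\sigma|\le\frac12\}$, and \eqref{last} has exactly one solution.

Suppose $\eta_0>0$. Then $\arg t$ is within $o(1)$ of a finite set. For general $\kappa_0$, every limit point $\chi$ of $\kappa/|\kappa|$ along such $t$ is non-real. Consider a sequence of such $t$ along which $\kappa/|\kappa|\to\chi$.

For $|\sigma|\le3|\kappa|$ we have $\rho=\eta_0(1+o(1))$. Moreover $\theta-\operatorname{Im}\sigma$ vanishes at $\sigma=0$ and has Lipschitz constant $o(1)$. So we may use the coordinates $r=\operatorname{Re}\sigma/|\kappa|$ and $\omega=\theta/\eta_0$. Since $\eta_0=o(\kappa)$, equation \eqref{last} divided by $|\kappa|$ converges to
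\[
-r\,\frac{1+i\omega}{1-i\omega}=\chi,
\]
uniformly for $|r|\le2$ and bounded $\omega$. This has two nondegenerate solutions, with $r=1$ and $r=-1$. Each has local degree $\pm1$, so each persists. Hence \eqref{last} has at least two solutions for small $t$.

In all these solutions $\alpha$ and $\alpha'$ differ from the other special points. The two ends $\mathbf e_3$ can be numbered in two ways. So $\mathcal N=2$ when $\eta_0<0$, and $\mathcal N\ge4$ when $\eta_0>0$.

\emph{Step 5: higher dimension.} For each $i\ge4$ add one end $w_i\mathbf e_i$, subtract it from the boundary slope, and prescribe $f_i$ only at $y_1$. Then \eqref{dim} still holds. Take the $w_i$ pairwise coprime. By Lemma \ref{abel} there are $w_i^2-1$ choices of $f_i$, and the zeros for different $i$ are distinct. At most six choices are lost because the zero is one of $o_1,o_2,x_1,x_2,\alpha,\alpha'$. So $\mathcal N\le2\prod(w_i^2-1)$ in the first case and $\mathcal N\ge4\prod(w_i^2-7)$ in the second. For large $w_i$ the second number is bigger. This proves Theorem \ref{sharp}.\qed

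\subsection{Variation: boundary on a single fibre}\label{onefibre}
Let $n=2$ and let the constraints be points. We now put the whole boundary on one fibre. After a translation this fibre is $L=\Log^{-1}(0)$. We assume $e\ge1$, since otherwise $f$ would be constant. Fix points $Z_{l+j}=P_j\in L$ in general position, in the following sense:
\begin{equation}\label{phases}
P_j^m\ne P_k^m\quad\text{whenever $j\neq k$ and $m\in v_j^\perp\cap v_k^\perp$ is primitive.}
\end{equation}
Let $\B\simeq N_\R^l$ be the subspace of $\A$ where $a_{l+j}=0$ for all $j$. From now on $C_\tau$ and $\W$ refer to this $\B$. It may lie inside a wall of $\A$, so Theorem \ref{main} need not apply.

Call a type \emph{admissible} if no edge or end cuts off a part with no end and at least two boundary labels. For an end, this excludes the case $e=1$, $b\ge2$.

A \emph{comb} is an unmarked vertex $V$ of genus zero with the following branches. It has one or more stopping edges, whose slopes $v_j$, $j\in J$, are positively proportional. It has exactly two other flags or ends, whose slopes $u,u'$ are not parallel to the $v_j$. Put
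\[
\mult V=\prod_{j\in J}|\det(u,v_j)|.
\]
For $\sharp J=1$ this agrees with the earlier definition.

\begin{lem}\label{combs}
Let $\tau$ be admissible and let $C_\tau$ have interior in $\B$. Then every vertex is trivalent or a comb, and $\Phi_\tau$ is injective.
\end{lem}
\begin{proof}
Define $\Gamma'$ and $\mu$ as in Proposition \ref{generic}, but do not regard boundary labels as ends or marks. Call a vertex of $\Gamma'$ \emph{pinned} if it has a boundary label. Let $D^0\subset D_\tau$ be the subspace where $h=0$ at the pinned vertices. It maps onto $\B$.

Let the complement of the pinned vertices have $d$ components and first Betti number $g'$. Each component has an end, by the maximum principle. The map $\mu$ sends $D^0$ to the space of flows vanishing on all branches at pinned vertices. This space has dimension $e-d+g'\le l$. As in \eqref{rank}, we conclude that $d=1$, that $g'=g$, that $\mu$ maps $D^0$ onto this space, and that the marks lie at distinct flat unpinned vertices.

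Since $d=1$ and $g'=g$, each vertex of $\Gamma'$ comes from a tree of genus zero, and each pinned vertex has exactly one branch. By admissibility and stability, each pinned vertex is a stop of $\Gamma$.

Let $V$ be unpinned, and let $Q$ be a component of $\Gamma'\setminus V$ with no end. Apply the maximum principle to a tropical curve in $D^0$. It shows that $Q$ contains a stop and that all slopes in $Q$ are parallel. So every element of $D^0$ maps $Q\cup V$ into one fixed line through $0$, and has zero moments on $Q$. The surjectivity of $\mu$ and $\ev$ now shows that $Q\cup V$ has no cycle and no mark. By admissibility $Q$ has only one stop, and by stability it is a single stopping edge.

Let $r\ge1$ be the number of branches at $V$ other than stopping edges. The restrictions of flows to them fill a space of dimension $r-1$. If $V$ has no stopping edge, it is trivalent as in Proposition \ref{generic}.

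Otherwise $h(V)$ is confined to a line, so $r\le2$. Admissibility and stability exclude $r=1$. The two slopes $u,u'$ are not parallel to this line, since their moments would then vanish. All stopping edges point from $h(V)$ to $0$, so their slopes are positively proportional. In the tree contracted to $V$, balancing puts $u$ and $u'$ at the same vertex. Another leaf of the tree would carry only stopping edges, and could not be balanced. So the tree is a single vertex, which is a comb.

All flat vertices now have a mark or are stops. Hence $\dim D^0\le2l$, so $\ev$ is injective on $D^0$, and $\Phi_\tau$ is injective.
\end{proof}

\begin{thm}\label{single}
Assume \eqref{phases}. There is a constant $C$, depending only on the discrete data and the $P_j$, such that the following holds. If $\dist(\Log Z,\W)>C$, the number of curves of genus $g$ with $b$ boundary circles on $L$ which match $Z$ is
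\[
\mathcal N(Z)=\sum\ \prod_{V\text{ not flat}}\mult V .
\]
The sum is over the admissible tropical curves matching $\Log Z$.
\end{thm}
\begin{proof}
We first show that the type $\tau$ of Proposition \ref{compact} is admissible. If it is not, let $u$ be the slope of an offending edge or end, and take a primitive $m\in u^\perp$. Cut $\Sigma_\nu$ along the middle circle of the neck, or along a very small circle around the point $o_k$. Let $\Omega$ be the part with no ends.

The function $f_\nu^m:\Omega\to\C^*$ maps $\Omega\cap\del\Sigma_\nu$ into the unit circle $S^1$. It maps the cutting circle into a closed disc $\Delta_\nu$ whose radius is $o(1)$ times its distance from $0$. The image of $\Omega$ is compact, and its frontier lies in $S^1\cup\Delta_\nu$. No component of $\C^*\setminus(S^1\cup\Delta_\nu)$ is relatively compact in $\C^*$. So the image lies in $S^1\cup\Delta_\nu$, and then in $\Delta_\nu$ by the open mapping theorem. For two boundary circles $\del_j,\del_k$ in $\Omega$ we get $m\in v_j^\perp\cap v_k^\perp$ and, in the limit, $P_j^m=P_k^m$. This contradicts \eqref{phases}.

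Next we verify condition (ii) of Lemma \ref{count} for the types of Lemma \ref{combs}. At a comb $V$, put the branches $u,u'$ at $0,\infty$ and the stopping edges at points $s_j$. Normalize $s_{j_0}=1$ for one $j_0\in J$. Take $f_V=z^u\prod(z-s_j)^{v_j}$, and let $m\in v_j^\perp$ be primitive. Combine the equation of the $j$-th stopping edge with the constraint at $y_j$, and apply $m$. Dividing by the result for $j_0$ gives
\begin{equation}\label{roots}
s_j^{\langle m,u\rangle}=(P_j/P_{j_0})^m\exp(\text{a linear form in }Y).
\end{equation}
For small $Y$ there are $|\langle m,u\rangle|$ choices of each $s_j$ with $j\neq j_0$. The $s_j$ are distinct by \eqref{phases}. Let $S_0$ be a neighbourhood of the finite set of $s$ obtained for $Y=0$.

Suppose that $s$ is chosen and that the other equations are solved. For $j\ne j_0$, the number of solutions $q_j$ of the $j$-th stopping edge equation is then the lattice length of $v_j$. So each $j\ne j_0$ contributes a factor $|\det(u,v_j)|$ in all.

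The other equations are monomial in the remaining $(c,q)$. Let $\bar\tau$ be obtained from $\tau$ by merging the stops of each comb into one stop, with boundary slope $\bar v=\sum_{j\in J}v_j$. It is regular for the merged discrete data, because $\Phi_\tau$ is injective. The matrix of our equations is $\Phi_{\bar\tau}$ with each column $\bar v$ replaced by its positive multiple $v_{j_0}$. By Proposition \ref{generic}, its determinant is, up to sign, the product of the vertex multiplicities of $\bar\tau$ with $|\det(u,\bar v)|$ replaced by $|\det(u,v_{j_0})|$. So condition (ii) holds with $d=\prod\mult V$.

We finish as in Theorem \ref{main}. Lemmas \ref{long} and \ref{count} give $d$ curves for each admissible tropical curve. They are distinct, because $\tau$ has no automorphisms: at a comb the stops are numbered and $u\neq u'$. A sequence of further curves, with $\dist(\Log Z_\nu,\W)\to\infty$, would have an admissible limit type as in Lemma \ref{combs}. Its domains would converge to some $\Sigma_\tau(s,0)$. By (P1) and Proposition \ref{equations}, applied near this $s$, equation \eqref{roots} holds with $Y=0$. Hence $s\in S_0$, and these curves are eventually among those already constructed.
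\end{proof}

\end{document}
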